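\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ov}{\mathcal{O}v}
\DeclareMathOperator{\be}{beg}
\DeclareMathOperator{\en}{end}

\title{A short proof that the feasible region for consecutive patterns is a cycle polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga and Penaguiao proved that the limiting proportions of consecutive patterns of size $k$ in large permutations form the cycle polytope of the overlap graph, and they determined its vertices and its dimension. We give a short, self-contained proof of the whole theorem. One telescoping identity yields both the linear equations of the region and their rank. One direct sum, with a fixed number of blocks, realizes any given point. We do not need to know beforehand that the region is closed or convex, and we use no results on cycle bases.

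\medskip
\noindent\textbf{Keywords:} consecutive patterns, feasible region, overlap graph, circulations.
\end{abstract}

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,thick]
\node[circle,draw] (a) at (0,0) {$12$};
\node[circle,draw] (b) at (4.5,0) {$21$};
\path[->]
(a) edge[loop left] node {$123$} (a)
(b) edge[loop right] node {$321$} (b)
(a) edge[bend left=15] node[above] {$132$} (b)
(a) edge[bend left=55] node[above] {$231$} (b)
(b) edge[bend left=15] node[below] {$213$} (a)
(b) edge[bend left=55] node[below] {$312$} (a);
\end{tikzpicture}
\caption{The graph $\Ov(3)$. A probability vector on its edges is feasible exactly when $x_{132}+x_{231}=x_{213}+x_{312}$. The two loops and the four simple cycles of length two give the six vertices of $P_3$.}
\label{fig:ov3}
\end{figure}

\section{Introduction}

\subsection{Motivations}

The local limit of a sequence of permutations is determined by the limiting proportions of its consecutive patterns \cite{Bor}. One would therefore like to know which proportions can occur together.

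Let $\Sym_n$ be the set of permutations of size $n$, written as words. The \emph{pattern} of a word of distinct real numbers is the permutation whose entries are in the same relative order. Fix $k\geq 1$. A \emph{window} of a word is a string of $k$ adjacent entries. For a permutation $\sigma$, let $N(\sigma)\in\R^{\Sym_k}$ be the vector whose $\pi$-coordinate is the number of windows of $\sigma$ with pattern $\pi$. The \emph{feasible region} is
\[
P_k\coloneqq\Big\{\vec v\in\R^{\Sym_k}\;\Big|\;
\frac{N(\sigma^m)}{|\sigma^m|}\to\vec v
\text{ for some permutations $\sigma^m$ with }|\sigma^m|\to\infty\Big\}.
\]
This set was introduced and described by Borga and Penaguiao \cite{BPa,BPb}. Our aim is a simpler proof of their description.

\subsection{Definitions and statement of the main result}

For a permutation $\sigma$ of size at least $k$, write $\be(\sigma)$ and $\en(\sigma)$ for the patterns of its first and last $k-1$ entries. The \emph{direct sum} $\sigma\oplus\tau$ is the word $\sigma$ followed by the word $\tau$ with all entries increased by $|\sigma|$.

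\begin{definition}
The \emph{overlap graph} $\Ov(k)$ has vertex set $\Sym_{k-1}$ and edge set $\Sym_k$. The edge $\pi$ is directed from $\be(\pi)$ to $\en(\pi)$.
\end{definition}

Figure~\ref{fig:ov3} shows the case $k=3$. A \emph{walk} is a non-empty sequence of edges, each starting where the previous one ends. A \emph{simple cycle} is a closed walk whose edges start at distinct vertices, considered up to rotation. In particular, loops are simple cycles.

\begin{definition}
For a simple cycle $\C$ with $|\C|$ edges in a directed multigraph $G$, let $\vec e_\C\in\R^{E(G)}$ be equal to $1/|\C|$ on the edges of $\C$ and to $0$ elsewhere. The \emph{cycle polytope} $P(G)$ is the convex hull of these vectors.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{BPa}, \cite[Theorem 1.6]{BPb}}]\label{thm:main}
We have $P_k=P(\Ov(k))$. This polytope has dimension $k!-(k-1)!$, and $\C\mapsto\vec e_\C$ is a bijection from the simple cycles of $\Ov(k)$ to its vertices.
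\end{theorem}

The equality is proved in Section~\ref{sec:region}, and the other two assertions in Section~\ref{sec:dim}. No result from the literature is assumed. For $k=1$ the graph is a single loop and $P_1=\{1\}$, so from now on we take $k\geq2$.

\subsection{State-of-the-art}

\subsubsection{The original proof}

The proof in \cite{BPa,BPb} rests on the fact that every walk in $\Ov(k)$ comes from a permutation. We keep this fact and reprove it as Lemma~\ref{lem:lift}. The other three parts of that proof are replaced as follows.

\begin{itemize}
\item To obtain $P(\Ov(k))\subseteq P_k$, Borga and Penaguiao show that $P_k$ is closed, then that it is convex, and then that it contains each $\vec e_\C$. Convexity requires mixing two arbitrary sequences of permutations, using a growing number of copies of each to match their sizes. We borrow their use of direct sums, but we build each block with the right size from the start. One block per cycle is then enough, even for irrational weights, and neither closedness nor convexity has to be proved.

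\item To obtain $P_k\subseteq P(\Ov(k))$, they split the walk of each permutation into simple cycles and a tail, and estimate a distance to the polytope. The equations of the polytope are a separate result. We read the equations from the identity \eqref{eq:tel} and remove cycles only from the limit vector, where there is no tail and nothing to estimate. One argument thus gives both the inclusion and the equations.

\item For the dimension, they use the strong connectivity of $\Ov(k)$ and a theorem of Gleiss, Leydold and Stadler \cite{GLS} on bases of directed cycles. We use \eqref{eq:tel} a second time, together with the rank--nullity theorem.
\end{itemize}

Their later paper \cite{BPc} extends the dimension formula to many classes of pattern-avoiding permutations, and quotes Theorem~\ref{thm:main} from \cite{BPb}.

\subsubsection{Overlap graphs and flows}

Graphs of overlapping permutations go back to Chung, Diaconis and Graham \cite{CDG}. Apart from \cite{BPa,BPb}, the closest work is that of Abrams, Babson, Landau, Landau and Pommersheim \cite{ABLLP}, who determined the pattern distributions of measure-preserving maps of an interval. The polytope $F_k$ defined below and the value of its dimension already appear there. So does Lemma~\ref{lem:lift}, with the same idea of proof; see also \cite[Lemma 3.8]{BPb}.

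Our other tools are classical too. The decomposition of a circulation into cycles is standard in network flows \cite{FF}, and identifying the vertices by their supports is the idea used in \cite{BPb}. The identity \eqref{eq:tel} is the conservation law for a walk. For $k=3$ it reflects the alternation of peaks and valleys, a constraint familiar in time series analysis \cite{Ban}. An analogue of the equality $P_k=P(\Ov(k))$ for subshifts of finite type is due to Ziemian \cite{Zie}. The contribution of this note is the shorter route from these elementary tools to Theorem~\ref{thm:main}.

\section{First part of the proof: Description of \texorpdfstring{$P_k$}{the feasible region}}\label{sec:region}

Let $(\delta_\rho)_{\rho\in\Sym_{k-1}}$ be the standard basis of $\R^{\Sym_{k-1}}$. Define a linear map $\partial\colon\R^{\Sym_k}\to\R^{\Sym_{k-1}}$ and a set $F_k\subseteq\R^{\Sym_k}$ by
\[
\partial\vec x\coloneqq\sum_{\pi\in\Sym_k}x_\pi\big(\delta_{\en(\pi)}-\delta_{\be(\pi)}\big),
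\qquad
F_k\coloneqq\Big\{\vec x\geq0\;\Big|\;\sum_{\pi\in\Sym_k} x_\pi=1,\ \partial\vec x=0\Big\}.
\]
The equation $\partial\vec x=0$ says that the weight entering each vertex of $\Ov(k)$ equals the weight leaving it. In particular, $\vec e_\C\in F_k$ for every simple cycle $\C$.

\begin{proposition}\label{prop:region}
We have $P_k=F_k=P(\Ov(k))$.
\end{proposition}

We need two facts about permutations.

\begin{lemma}
Every permutation $\sigma$ of size at least $k$ satisfies
\begin{equation}\label{eq:tel}
\partial N(\sigma)=\delta_{\en(\sigma)}-\delta_{\be(\sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_i$ be the pattern of $\sigma(i)\dots\sigma(i+k-2)$. The $i$-th window contributes $\delta_{\rho_{i+1}}-\delta_{\rho_i}$ to $\partial N(\sigma)$, and the sum telescopes.
\end{proof}

\begin{lemma}\label{lem:lift}
For every walk $(\pi_1,\dots,\pi_\ell)$ in $\Ov(k)$, there is a permutation of size $\ell+k-1$ whose successive windows have patterns $\pi_1,\dots,\pi_\ell$.
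\end{lemma}

\begin{proof}
We build a word of distinct real numbers with this property and then take its pattern. Start with the word $\pi_1$. Suppose that the windows built so far have patterns $\pi_1,\dots,\pi_i$, with $i<\ell$. The last $k-1$ entries have pattern $\en(\pi_i)=\be(\pi_{i+1})$, and they cut $\R$ into $k$ open intervals. Append an unused number from the $\pi_{i+1}(k)$-th lowest interval. The new window has pattern $\pi_{i+1}$, because an element $\pi$ of $\Sym_k$ is determined by $\be(\pi)$ and $\pi(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:region}]
We show that $P_k\subseteq F_k\subseteq P(\Ov(k))\subseteq P_k$.

\medskip
\noindent\emph{Step 1: $P_k\subseteq F_k$.}
If $\sigma$ has size $n\geq k$, then $N(\sigma)/n$ is non-negative and its coordinates sum to $(n-k+1)/n$. By \eqref{eq:tel}, its image under $\partial$ has all coordinates in $[-1/n,1/n]$. Hence any limit of such vectors with $n\to\infty$ lies in $F_k$.

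\medskip
\noindent\emph{Step 2: $F_k\subseteq P(\Ov(k))$.}
Let $\vec x\geq0$ be non-zero with $\partial\vec x=0$. Whenever an edge of positive weight enters a vertex, an edge of positive weight leaves it. Following such edges until a vertex repeats, we find a simple cycle $\C$ in the support of $\vec x$. Subtract from $\vec x$ the largest multiple of $\vec e_\C$ that leaves it non-negative. The result is still in $\ker\partial$ and has smaller support. Repeating until nothing is left, we get $\vec x=\sum_j\lambda_j\vec e_{\C_j}$ with all $\lambda_j>0$. If $\vec x\in F_k$, then summing coordinates gives $\sum_j\lambda_j=1$.

\medskip
\noindent\emph{Step 3: $P(\Ov(k))\subseteq P_k$.}
Fix $\vec v=\sum_{j=1}^r\lambda_j\vec e_{\C_j}$, where the $\lambda_j$ are positive and sum to $1$. For $m\geq1$, apply Lemma~\ref{lem:lift} to the walk that goes $\lceil m\lambda_j/|\C_j|\rceil$ times around $\C_j$. This gives a permutation $\tau_j^m$ such that, as $m\to\infty$,
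\[
|\tau_j^m|=m\lambda_j+O(1),\qquad N(\tau_j^m)=m\lambda_j\vec e_{\C_j}+O(1).
\]
Set $\sigma^m\coloneqq\tau_1^m\oplus\dots\oplus\tau_r^m$. At most $(r-1)(k-1)$ windows of $\sigma^m$ meet more than one block. Therefore $|\sigma^m|=m+O(1)$ and $N(\sigma^m)=m\vec v+O(1)$, so $\vec v\in P_k$.
\end{proof}

\begin{example}
Let $k=3$, and give weight $1/2$ to each of the cycles $(321)$ and $(132,213)$. For $m=8$, Step 3 can produce $\sigma^8=654321\oplus132546$. The first block has four windows with pattern $321$. The windows of the second have patterns $132,213,132,213$. Only two windows meet both blocks, and this remains true for every $m$.
\end{example}

\section{Second part of the proof: Dimension and vertices}\label{sec:dim}

In view of Proposition~\ref{prop:region}, the next two statements complete the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:dim}
The polytope $F_k$ has dimension $k!-(k-1)!$.
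\end{proposition}

\begin{proof}
The image of $\partial$ lies in the hyperplane of $\R^{\Sym_{k-1}}$ where the coordinates sum to zero. This hyperplane is spanned by the differences $\delta_{\rho'}-\delta_\rho$ with $\rho,\rho'\in\Sym_{k-1}$, and \eqref{eq:tel} gives
\[
\delta_{\rho'}-\delta_\rho=\partial N(\rho\oplus\rho').
\]
So $\partial$ has rank $(k-1)!-1$, and $\dim\ker\partial=k!-(k-1)!+1$.

Every vertex of $\Ov(k)$ has $k$ outgoing edges $\pi$, one for each value of $\pi(k)$, and $k$ incoming edges, one for each value of $\pi(1)$. Hence the uniform vector $\vec u=(1/k!)_{\pi\in\Sym_k}$ lies in $A\coloneqq\{\vec x\in\ker\partial\mid\sum_\pi x_\pi=1\}$. Thus $A$ is an affine hyperplane of $\ker\partial$, of dimension $k!-(k-1)!$. All coordinates of $\vec u$ are positive, so $F_k=\{\vec x\in A\mid\vec x\geq0\}$ contains a neighborhood of $\vec u$ in $A$, and has the same dimension as $A$.
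\end{proof}

\begin{proposition}
The map $\C\mapsto\vec e_\C$ is a bijection from the simple cycles of $\Ov(k)$ to the vertices of $P(\Ov(k))$.
\end{proposition}

\begin{proof}
The vertices of the convex hull of a finite set are the points of the set that are not convex combinations of the others. Suppose that $\vec e_\C=\sum_j\lambda_j\vec e_{\C_j}$ with all $\lambda_j>0$. Then each $\C_j$ uses only edges of $\C$. Exactly one edge of $\C$ leaves each vertex of $\C$, so $\C_j=\C$. Hence the vectors $\vec e_\C$ are distinct, and each of them is a vertex.
\end{proof}

\begin{observation}
Although Theorem~\ref{thm:main} does not need them, the results on general cycle polytopes in \cite[Theorems 3.1 and 3.2]{BPa} follow in the same way. For any finite directed multigraph $G$, define $\partial$ as above from the endpoints of the edges. Step 2 applies unchanged and gives
\[
P(G)=\Big\{\vec x\geq0\;\Big|\;\sum_e x_e=1,\ \partial\vec x=0\Big\}.
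\]
The faces of a polytope in this form are obtained by setting some coordinates to zero, so they are the polytopes $P(H)$ with $H\subseteq G$. Deleting the edges of $H$ that lie on no cycle of $H$ does not change $P(H)$. We may therefore assume that there are none, in which case $H$ is called \emph{full}. Then $E(H)$ is the union of the supports of the points of $P(H)$. So the face poset is isomorphic to the poset of edge sets of full subgraphs.

Let $H$ be full, with at least one edge and with $c$ connected components. Telescoping along paths shows that $\partial(\R^{E(H)})$ consists of the vectors of $\R^{V(H)}$ that sum to zero on each component. The average of the vectors $\vec e_\C$ over the simple cycles of $H$ is positive on $E(H)$. With this vector in place of $\vec u$, the proof of Proposition~\ref{prop:dim} gives $\dim P(H)=|E(H)|-|V(H)|+c-1$.
\end{observation}

\begin{thebibliography}{10}

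\bibitem{ABLLP}
A.~Abrams, E.~Babson, H.~Landau, Z.~Landau, and J.~Pommersheim.
Distributions of order patterns of interval maps.
\emph{Combin. Probab. Comput.}, 22, 2013. arXiv:1003.5561.

\bibitem{Ban}
C.~Bandt.
Statistics and modelling of order patterns in univariate time series.
arXiv:2212.14386.

\bibitem{Bor}
J.~Borga.
Local convergence for permutations and local limits for uniform $\rho$-avoiding permutations with $|\rho|=3$.
\emph{Probab. Theory Related Fields}, 176:449--531, 2020.

\bibitem{BPa}
J.~Borga and R.~Penaguiao.
The feasible region for consecutive patterns of permutations is a cycle polytope (extended abstract).
\emph{S\'em. Lothar. Combin.}, 84B:Article 30, 2020. arXiv:2003.12661.

\bibitem{BPb}
J.~Borga and R.~Penaguiao.
The feasible region for consecutive patterns of permutations is a cycle polytope.
\emph{Algebr. Comb.}, 3(6):1259--1281, 2020. arXiv:1910.02233.

\bibitem{BPc}
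J.~Borga and R.~Penaguiao.
The feasible regions for consecutive patterns of pattern-avoiding permutations.
arXiv:2010.06273.

\bibitem{CDG}
F.~Chung, P.~Diaconis, and R.~Graham.
Universal cycles for combinatorial structures.
\emph{Discrete Math.}, 110:43--59, 1992.

\bibitem{FF}
L.~R. Ford, Jr. and D.~R. Fulkerson.
\emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{GLS}
P.~M. Gleiss, J.~Leydold, and P.~F. Stadler.
Circuit bases of strongly connected digraphs.
\emph{Discuss. Math. Graph Theory}, 23(2):241--260, 2003.

\bibitem{Zie}
K.~Ziemian.
Rotation sets for subshifts of finite type.
\emph{Fund. Math.}, 146(2):189--201, 1995.

\end{thebibliography}
\end{document}
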